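\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\S{\mathbb{S}}
\def\e{\varepsilon}
\def\O{\Omega}
\def\G{\Gamma}
\def\p{\partial}
\def\sS{\mathsf{S}}
\def\sV{\mathsf{V}}
\def\cB{\mathcal{B}}
\def\cG{\mathcal{G}}

\title[Serrin's problem with any number of holes]{Nontrivial solutions to Serrin's problem in domains with any number of holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation $-\Delta u=1$ in bounded domains of $\R^n$ with $l$ holes, requiring $u$ and its inner normal derivative to be constant on each boundary component. By theorems of Reichel and Sirakov, the domain is an annulus if the normal derivative is nonpositive on every hole. We prove the exact converse: for all $n\ge2$ and $l\ge1$, every other choice of the Neumann constants, with the outer one positive, is realized by a real analytic domain which is not an annulus. For every $l\ge2$ we also construct domains in which $u$ takes a single value on all the holes and has a single normal derivative on the whole boundary, and domains whose torsion function has locally constant normal derivative. For $l\ge n+1$ we obtain solutions without any symmetry.
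\end{abstract}

\maketitle

\section{Introduction and main results}

Let $n\ge2$ and $l\ge1$. Consider a connected open set $\O=\O_0\setminus(\overline\O_1\cup\dots\cup\overline\O_l)\subset\R^n$, where the $\O_i$ are bounded domains with smooth connected boundaries $\G_i$, and the \emph{holes} $\O_1,\dots,\O_l$ have disjoint closures contained in $\O_0$. We are concerned with solutions $u\in C^2(\overline\O)$ of the overdetermined problem
\begin{equation}\label{P}
\begin{cases}
-\Delta u=1 &\text{in }\O,\\
u=0,\ \ \p_\nu u=c_0 &\text{on }\G_0,\\
u=a_i,\ \p_\nu u=c_i &\text{on }\G_i,\quad i=1,\dots,l.
\end{cases}
\end{equation}
Here $\nu$ is the inner unit normal of $\O$ and the $a_i,c_i$ are real constants. We always take $c_0>0$. This is automatic if all $a_i\ge0$, and in that case $u>0$ in $\O$.

When there are no holes, $\O$ is a ball by Serrin's theorem \cite{Se}. Reichel \cite{Re} and Sirakov \cite{Si} extended the method of moving planes to \eqref{P}. Their work shows that if $c_1,\dots,c_l\le0$, then $l=1$ and $\O$ is a standard annulus, that is, the region between two concentric spheres.

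Kamburov and Sciaraffia \cite{KS} found the first non-radial solutions, by bifurcation from annuli. Their examples exist in every dimension and have $l=1$, $a_1>0$ and $c_1=c_0$. In the plane, Agostiniani, Borghini and Mazzieri \cite{ABM} then obtained examples with $l=1$ and $a_1=0$, together with rigidity results; see \cite{ABBM} for rigidity in higher dimensions. Recently Cerezo, Fern\'andez and Mira \cite{CFM} placed these planar branches in global two-parameter families with dihedral symmetry, and described all doubly connected planar solutions by means of the mKdV hierarchy. Problem (I) of \cite{CFM} is posed for any number of boundary components. To our knowledge, however, all examples found so far have exactly one hole and a nontrivial symmetry group.

Our main result determines, in every dimension and for every number of holes, the Neumann data for which rigidity fails.

\begin{theorem}\label{main}
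Let $n\ge2$, $l\ge1$, $c_0>0$ and $c_1,\dots,c_l\in\R$. There exist constants $a_1,\dots,a_l$ and a domain $\O$ with $l$ holes, other than a standard annulus, for which \eqref{P} has a solution if and only if
\[
\max\{c_1,\dots,c_l\}>0 .
\]
In that case $\p\O$ is real analytic, and moreover:
\begin{enumerate}
\item[(i)] if $l\ge2$ and no $c_i$ vanishes, one can take all $a_i>0$ and all holes diffeomorphic to balls;
\item[(ii)] if $0<c_i\le c_0$ for some $i\ge1$, one can take all of $a_1,\dots,a_l$ positive.
\end{enumerate}
\end{theorem}

The main theorem of \cite{KS} is the case $l=1$, $c_1=c_0$. Next we show that the boundary conditions of \cite{KS}, with just two constants $a$ and $c$, allow any number of holes.

\begin{theorem}\label{equal}
Let $n\ge2$, $l\ge2$ and $c>0$. For every $a<nc^2/2$ close enough to $nc^2/2$ there is an analytic domain with $l$ holes, all diffeomorphic to balls, in which \eqref{P} has a positive solution with
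\[
a_1=\dots=a_l=a,\qquad c_0=c_1=\dots=c_l=c .
\]
\end{theorem}

One can also prescribe the Dirichlet data instead of the Neumann data.

\begin{theorem}\label{dir}
Let $n\ge2$, $l\ge2$, $c_0>0$ and $a_1,\dots,a_l<nc_0^2/2$. Then \eqref{P} has a solution, for suitable $c_1,\dots,c_l>0$, in an analytic domain with $l$ holes, all diffeomorphic to balls. If $a_1=\dots=a_l$, one can take $c_1=\dots=c_l$.
\end{theorem}

Since $c_0$ may be taken large, all Dirichlet data occur. The choice $a_i=0$ gives domains with any number $l\ge2$ of holes whose torsion function has locally constant normal derivative. This is the problem of \cite{ABM}. Finally, solutions need not be symmetric at all.

\begin{theorem}\label{asym}
Let $l\ge n+1$. In Theorem \ref{main}(i) with all $c_i>0$, and in the first assertion of Theorem \ref{dir}, one can choose $\O$ so that the identity is the only isometry of $\R^n$ that preserves it.
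\end{theorem}

As observed in \cite{KS}, equal Neumann data link \eqref{P} to the Cheeger problem of minimizing the ratio $P(E)/|E|$ of perimeter to volume among subsets $E\subset\O$.

\begin{corollary}\label{cheeger}
Each domain above with $c_0=\dots=c_l=c$ has Cheeger constant $1/c$ and is its own unique Cheeger set.
\end{corollary}

Our results have the following limits. Outside cases (i) and (ii) of Theorem \ref{main} we make no claim about the signs of the $a_i$. If $n\ge3$ and some $c_i$ vanishes, then all but one of our holes are solid tori. The constructions are perturbative, and they do not determine which Dirichlet and Neumann data can be prescribed simultaneously.

Several of the ideas we use come from related problems. Opening the points of a nondegenerate equilibrium into small holes is the principle of vortex desingularization. The closest instance is the work of Chen, Walsh and Wheeler \cite{CWW} on hollow vortices in planar exterior domains. Rotating vortex patches with a collapsing polygon of inner components or holes were recently built in \cite{BCGHM,XZ}. Writing an overdetermined problem in terms of a potential is customary for quadrature surfaces \cite{GS}, and we treat small holes by rescaling and the implicit function theorem in the spirit of \cite{La}. Removing Lagrange multipliers by a conservation law is a standard device in gluing constructions. Our bifurcation step follows \cite{CR,KS}, with a different spectral analysis that covers every ratio $c_1/c_0$.

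In Section \ref{s:outline} we describe two constructions, state them as Theorems \ref{cluster} and \ref{ring}, and deduce the theorems above. Section \ref{s:reform} recasts \eqref{P} as an equation for the boundary alone, and Section \ref{s:spec} studies its linearization at an annulus. Theorems \ref{cluster} and \ref{ring} are proved in Sections \ref{s:cluster} and \ref{s:ring}, and Corollary \ref{cheeger} in Section \ref{s:cheeger}. The Appendix states the main results that we quote.

\section{Outline of strategy and refinement of the main theorems}\label{s:outline}

Let $\omega=|\S^{n-1}|$ and let $N$ be the fundamental solution of $\Delta$:
\[
N(x)=\frac{\log|x|}{2\pi}\quad(n=2),\qquad N(x)=-\frac{|x|^{2-n}}{(n-2)\omega}\quad(n\ge3).
\]
We also write $N(r)$ for its value on $|x|=r$. Fix $\alpha\in(0,1)$ and put $X=C^{2,\alpha}(\S^{n-1})$. For $\phi\in X$ with $\phi>-1$, let
\[
B_\phi=\{r\theta:\ \theta\in\S^{n-1},\ 0\le r<1+\phi(\theta)\},\qquad \Phi(\theta)=(1+\phi(\theta))\theta .
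\]
Likewise $\Phi_i$ corresponds to $\phi_i$. The scaling $u\mapsto\tau^2u(\cdot/\tau)$ turns the data $(a_i,c_i)$ into $(\tau^2a_i,\tau c_i)$, so we may normalize $c_0$ when convenient.

The first construction starts from the solution $(1-|x|^2)/(2n)$ in the unit ball, for which $c_0=1/n$. A small hole at $\e p_j$ with flux $\e^nm_j$ adds approximately $\e^nm_jN(x-\e p_j)$ to the solution. For the gradient to have constant length around a hole, the rest of the solution should be nearly critical there. This leads to the critical points of
\[
W(p)=\sum_{i<j}m_im_jN(p_i-p_j)-\frac1{2n}\sum_im_i|p_i|^2,
\]
where $p=(p_1,\dots,p_l)$ consists of distinct points of $\R^n$ and the \emph{masses} $m_i$ are nonzero. Such a critical point $p^*$ is called a \emph{central configuration}.

Suppose that a closed group $G\subset O(n)$ permutes the points $p_i^*$ and preserves the masses. Let $\mathcal P_G$ be the linear space of $l$-tuples that $G$ permutes in the same way. Then $\nabla W$ maps configurations in $\mathcal P_G$ into $\mathcal P_G$. If $\xi$ is a skew matrix commuting with $G$, the vector $\xi p^*=(\xi p_1^*,\dots,\xi p_l^*)$ lies in the kernel of $D^2W(p^*)|_{\mathcal P_G}$. We call $p^*$ \emph{nondegenerate}, with respect to $G$, if this kernel contains no other vectors.

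The next lemma supplies such configurations. It uses Lagrange's regular simplex and the familiar method of adding small masses; compare \cite{Xi}.

\begin{lemma}\label{config}
Let $l\ge2$.
\begin{enumerate}
\item[(a)] For $m_1=\dots=m_l=1$, a regular $l$-gon of suitable radius is a nondegenerate central configuration with respect to $D_l\times O(n-2)$, where $D_l$ is the dihedral group of order $2l$.
\item[(b)] Let $c_1,\dots,c_l$ be nonzero and not all negative. There is a central configuration with $m_ic_i>0$ for all $i$ that is nondegenerate with respect to a group fixing each of its points.
\item[(c)] If $l\ge n+1$ and all $c_i>0$, one can arrange in (b) that the points span $\R^n$ affinely and that the numbers $m_i/c_i$ are distinct.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Here $\mathcal P_G$ is the line through the polygon of radius $1$. At radius $r$ we have $W=CN(r)-lr^2/(2n)+\mathrm{const}$ with $C>0$, and this function has a nondegenerate maximum.

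(b), (c) We work in $\R^d\subset\R^n$ with $G=O(n-d)$, taking $d=2$ for (b) and $d=n$ for (c). Number the data so that $c_1>0$, and so that $c_2<0$ if some $c_i$ is negative. Start with $d$ masses of the required signs and with sum $M>0$. In terms of the center of mass $\bar p$,
\[
W=-\frac M{2n}|\bar p|^2+\sum_{i<j}m_im_j\Theta(|p_i-p_j|),\qquad \Theta(r)=N(r)-\frac{r^2}{2nM}.
\]
At $r_*=(nM/\omega)^{1/n}$ we have $\Theta'=0$ and $\Theta''=-1/M$. So the regular simplex with $d$ vertices, side $r_*$ and $\bar p=0$ is a central configuration. The differentials of the coordinates of $\bar p$ and of the mutual distances are independent, and $D^2W$ is a diagonal form in them with nonzero coefficients. Its kernel therefore has dimension $d(d-1)/2$. The vertices span a hyperplane, so $\xi\mapsto\xi p$ is injective on $\mathfrak{so}(d)$, and the configuration is nondegenerate.

For a configuration $p$ put $w_p(x)=\sum_jm_jN(x-p_j)-|x|^2/(2n)$, $x\in\R^d$. We add masses one at a time, preserving nondegeneracy and the following property:
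\begin{itemize}
\item[$(*)$] $w_p$ has a nondegenerate critical point $q$ at which the least eigenvalue of $H=D^2w_p(q)$ is simple and negative. If $c_2<0$, the other eigenvalue is positive.
\end{itemize}
For the simplex, $w_p=\sum_jm_j\Theta(|x-p_j|)+\mathrm{const}$. Let $q$ be at distance $r_*$ from all the vertices. Then $q$ is critical and $H=-M^{-1}\sum_j m_jf_j\otimes f_j$, where the unit vectors $f_j=(q-p_j)/r_*$ form a basis with $f_i\cdot f_j>0$. If all masses are positive, $(*)$ follows from Perron's theorem for the matrix $(\sqrt{m_im_j}\,f_i\cdot f_j)$. If $m_2<0$, then $d=2$ and $H$ is indefinite, so $(*)$ holds as well.

Now add a small mass $m$ at a point $p'$ near $q$. Restrict the old points $p$ to an affine slice transversal to the $SO(d)$-orbit. Critical points on the slice are true critical points, by rotation invariance. After the equation for $p'$ is divided by $m$, it reads $\nabla w_p(p')=0$. At $m=0$ the system has a block triangular, invertible Jacobian. Hence for small $m\ne0$ it has a solution with invertible Jacobian, which is a nondegenerate central configuration.

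To recover $(*)$, set $x=p'+|m|^{1/n}y$. As $m\to0^\pm$,
\[
|m|^{-1/n}\nabla_x\big(w_p(x)+mN(x-p')\big)\to Hy\pm\nabla N(y)\quad\text{in }C^1_{\rm loc}(\R^d\setminus\{0\}).
\]
Let $\lambda$ be the least eigenvalue of $H$ if $m>0$, and the positive one if $m<0$. Let $e$ be a corresponding unit eigenvector. The limit vanishes at $y=(\omega|\lambda|)^{-1/n}e$, with derivative $H-\lambda I+n\lambda\,e\otimes e$. The eigenvalues of this matrix are $n\lambda$ and $\lambda'-\lambda$, where $\lambda'$ runs over the other eigenvalues of $H$. Exactly one is negative and the rest are positive. So $(*)$ persists for small $m$.

In case (c), the first $n+1$ points are close to a regular simplex. The first $n$ masses are arbitrary positive numbers and each later mass is any sufficiently small one, so the ratios $m_i/c_i$ can be made distinct.
\end{proof}

\begin{theorem}\label{cluster}
Let $l\ge2$, and let $p^*$ be a central configuration that is nondegenerate with respect to $G$. Let $\e,\rho_1,\dots,\rho_l>0$ be sufficiently small, with $\rho_i$ constant on each $G$-orbit, and put $r_i=\e\rho_i$. Then \eqref{P} with
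\[
c_0=\frac1n,\qquad c_i=\frac{\e m_i}{\omega\rho_i^{n-1}}
\]
has a $G$-invariant solution in an analytic domain with $\O_0=B_{\phi_0}$ and $\O_i=\e p_i+r_iB_{\phi_i}$. The $\phi_i$, $p_i$ and $a_i$ depend continuously on $(\e,\rho)$. As $(\e,\rho)\to0$, we have $\phi_i\to0$ in $X$, $p\to p^*$, and
\begin{equation}\label{ai}
a_i=\frac1{2n}+(1+o(1))\,\e^nm_iN(r_i)+O(\e^2|\log\e|).
\end{equation}
If all masses are positive, then $a_i<1/(2n)$.
\end{theorem}

This theorem does not cover $l=1$, nor holes with $c_i=0$. Such a hole is a plateau of $u$, and we shall place it at a local maximum. The second construction therefore begins with a non-radial solution that has one hole and many local maxima, and opens further holes at these maxima.

\begin{theorem}\label{ring}
Let $l\ge1$, $c_0,c_1>0$ and $c_2,\dots,c_l\in\R$. Then \eqref{P} has a solution, for suitable $a_i$, in an analytic domain with $l$ holes which is not a standard annulus. The domains $\O_0,\O_1$ are close to concentric balls. The remaining holes are small topological discs if $n=2$, and thin solid tori $\S^{n-2}\times B^2$ if $n\ge3$. If $c_1\le c_0$, all $a_i$ are positive.
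\end{theorem}

We now deduce the results of the introduction. Whenever Theorem \ref{cluster} is used, we normalize $c_0=1/n$.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $c_1,\dots,c_l\le0$ and that $u$ solves \eqref{P}. By the maximum principle and Hopf's lemma, $u$ attains its minimum only on $\G_0$. Hence $u>0$ in $\O$ and all $a_i>0$, and $\O$ is a standard annulus by Theorem \ref{Sir}.

The converse and (ii) follow from Theorem \ref{ring} after renumbering the holes. For (i), apply Theorem \ref{cluster} to the configuration of Lemma \ref{config}(b), with
\begin{equation}\label{rho}
\rho_i=\big(\e m_i/(\omega c_i)\big)^{1/(n-1)} .
\end{equation}
Then $\e^nm_iN(r_i)=\omega c_ir_i^{n-1}N(r_i)\to0$ as $\e\to0$, so $a_i\to1/(2n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equal}]
Use the polygon of Lemma \ref{config}(a) and \eqref{rho} with $c_i=1/n$. By symmetry the $a_i$ have a common value $a(\e)$. It is continuous in $\e$, is less than $1/(2n)=nc^2/2$, and tends to this number as $\e\to0$.
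\end{proof}

\begin{proof}[Proof of Theorem \ref{dir}]
Put $\bar t_i=1/(2n)-a_i>0$, and take the configuration of Lemma \ref{config}(b) with positive masses. For $t$ in the box $\prod_i[\bar t_i/2,2\bar t_i]$, define $r_i$ by $\e^nm_iN(r_i)=-t_i$. Then $\rho_i=r_i/\e\to0$ uniformly as $\e\to0$. By \eqref{ai}, the resulting Dirichlet values are $\tilde a_i(t)=1/(2n)-t_i+o(1)$. So for small $\e$ the continuous map
\[
t\mapsto t+\tilde a(t)-a=\bar t+o(1)
\]
sends the box into itself. At a fixed point, $\tilde a=a$. If all $a_i$ are equal, use the polygon and a single variable $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{asym}]
Use Lemma \ref{config}(c) in the proofs above, with $\bar t_i$ in place of $c_i$ in the case of Theorem \ref{dir}. In the first case $(r_i/r_j)^{n-1}=m_ic_j/(m_jc_i)$. In the second, $N(r_i)/N(r_j)\to\bar t_im_j/(\bar t_jm_i)$. Either way, $r_i/r_j$ stays away from $1$ for $i\ne j$, so the holes have distinct volumes when $\e$ is small. An isometry preserving $\O$ must then fix the centroid of every hole. These centroids are $\e(p_i^*+o(1))$, and they span $\R^n$ affinely.
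\end{proof}

\section{Reformulation by potentials and its linearization}\label{s:reform}

Let $\O$ have $C^{2,\alpha}$ boundary, with $0\in\O_0$, and let $\sigma_i$ be the surface measure of $\G_i$. Given $c_0,\dots,c_l$, define
\[
\mu_0=c_0\sigma_0-\chi_{\O_0},\qquad \mu_i=c_i\sigma_i+\chi_{\O_i}\ \ (i\ge1),\qquad \mu=\sum_{i=0}^l\mu_i,\qquad U=N*\mu .
\]
By classical potential theory \cite{Mi}, $U$ is continuous in $\R^n$ and is $C^{2,\alpha}$ up to $\p\O$ from either side. It satisfies $-\Delta U=1$ in $\O$ and is harmonic outside $\overline\O$. Its gradient jumps by $c_i\nu$ as one crosses $\G_i$ into $\O$.

A \emph{Killing field} is a vector field $Z(x)=\xi x+e$ with $\xi$ skew. For a function $v$ defined near $\G_0$, put
\[
\cB(v,Z)=\int_{\G_0}\big(c_0\,Z\cdot\nabla v+v\,Z\cdot\nu\big)\,d\sigma_0 .
\]
If $\G_0$ is a sphere centered at $0$ and $b\in\R^n$, direct computation gives
\begin{equation}\label{Bsphere}
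\cB(b\cdot\nabla N,e)=-\frac{b\cdot e}n,\qquad \cB(v,\xi x)=0\quad\text{for every }v .
\end{equation}

\begin{lemma}\label{pot}
Let $v$ be harmonic in $\R^n\setminus\{0\}$, with $v=O(|x|^{1-n})$ at infinity. Suppose that $\mu(\R^n)=0$, that $U-v$ is constant on $\G_0$, and that $U=a_i+b_i\cdot x$ on $\G_i$ for $i\ge1$. Then, for every Killing field $Z$,
\begin{equation}\label{killing}
\cB(v,Z)+\sum_{i=1}^l\int b_i\cdot Z\,d\mu_i=0 .
\end{equation}
If $v=0$ and all $b_i=0$, then $U$ solves \eqref{P} and $\p\O$ is analytic.
\end{lemma}

\begin{proof}
Outside $\O_0$, the harmonic function $U-v$ is $O(|x|^{1-n})$, so it has zero flux through $\G_0$. Since it is constant on $\G_0$, its Dirichlet integral vanishes. Thus $U=v_0:=v$ outside $\O_0$. By the maximum principle, $U=v_i:=a_i+b_i\cdot x$ in $\O_i$. The last assertion now follows from the jump relation and Theorem \ref{KN}.

For a function $f$ let $J_f=(Z\cdot\nabla f)\nabla f-\frac12|\nabla f|^2Z$. Then $\operatorname{div}J_f=(Z\cdot\nabla f)\Delta f$, so $J_U+UZ$ is divergence free in $\O$. On $\G_i$ we have $\nabla U=\nabla v_i+c_i\nu$ from the side of $\O$, and hence
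\[
(J_U+UZ)\cdot\nu=J_{v_i}\cdot\nu+\tfrac12c_i^2\,Z\cdot\nu+c_i\,Z\cdot\nabla v_i+v_i\,Z\cdot\nu .
\]
The first two terms integrate to zero over $\G_i$; for $i=0$ this uses the decay of $v$. For $i\ge1$ we have $\int_{\G_i}v_i\,Z\cdot\nu=\int_{\O_i}b_i\cdot Z$. Summing over $i$ gives \eqref{killing}.
\end{proof}

We must therefore make $U$ constant on each $\G_i$ and the total mass zero. Write $[f]$ for the class of $f$ modulo constants, and let
\[
\sS(\phi)=(N*\sigma_{\p B_\phi})\circ\Phi,\qquad \sV(\phi)=(N*\chi_{B_\phi})\circ\Phi .
\]
By scaling, the potential of $c\,\sigma_{\p(rB_\phi)}\pm\chi_{rB_\phi}$, evaluated at $r\Phi$, has class $[cr\sS(\phi)\pm r^2\sV(\phi)]$. The contribution of one $\mu_j$ on a different boundary component is an integral with a smooth kernel, so it depends smoothly on the shapes. The following lemma deals with the singular terms.

\begin{lemma}\label{smooth}
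\begin{enumerate}
\item[(a)] $\sS$ and $\sV$ are smooth maps from $\{\phi\in X:\phi>-1\}$ to $X$.
\item[(b)] Let $n=2$ and let $\phi>-1$ range over a bounded open subset of $X$. Let $\mathcal A_\Lambda$ be the Banach space of power series $A(y,y')=\sum A_{\beta\gamma}y^\beta y'^\gamma$ with norm $\sum|A_{\beta\gamma}|\Lambda^{|\beta|+|\gamma|}$. If $\Lambda$ is large, the integrals
\[
\int_{\p B_\phi}A(y,y')N(y-y')\,d\sigma(y'),\quad \int_{B_\phi}A(y,y')N(y-y')\,dy',\quad \nabla_y\!\int_{B_\phi}A(y,y')N(y-y')\,dy',
\]
evaluated at $y=\Phi$, depend smoothly on $(A,\phi)$ in the $C^{2,\alpha}$ norm. The same holds with the factor $N$ omitted.
\end{enumerate}
\end{lemma}

\begin{proof}
The area element and the outer normal $\nu'$ of $\p B_\phi$ depend smoothly on $\phi$ in $C^{1,\alpha}$. So Theorem \ref{LR} applies to $\sS$, and to single layers whose densities are monomials, possibly multiplied by a component of $\nu'$. Since $X$ is a Banach algebra, the series obtained by expanding $A$ converges locally uniformly with all its derivatives when $\Lambda$ is large. This settles the boundary integrals.

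The divergence theorem gives
\[
\int_{B_\phi}f(y')\,dy'=\int_{\p B_\phi}(y'-y)\cdot\nu'\int_0^1s^{n-1}f\big(y+s(y'-y)\big)\,ds\,d\sigma(y').
\]
Take $f=A(y,\cdot)N(y-\cdot)$, with $A=1$ for (a). We have $N(sx)=s^{2-n}N(x)$ for $n\ge3$, and $N(sx)=N(x)+N(s)$ for $n=2$. Also, the substitution $y'\mapsto(1-s)y+sy'$ does not increase the norm of $\mathcal A_\Lambda$. So the solid integrals reduce to boundary integrals of the kind already treated. Finally,
\[
\nabla_y\int_{B_\phi}AN\,dy'=\int_{B_\phi}(\nabla_yA+\nabla_{y'}A)N\,dy'-\int_{\p B_\phi}AN\,\nu'\,d\sigma ,
\]
and differentiation is bounded from $\mathcal A_\Lambda$ to $\mathcal A_{\Lambda/2}$.
\end{proof}

To linearize we use the following observation. Let $f_\tau$ be harmonic on one side of a smoothly varying boundary, and suppose that $f_0$ equals a constant $C$ on that side. Suppose that the pulled-back trace of $f_\tau$ is $C+\tau g+o(\tau)$, uniformly. By the maximum principle, $(f_\tau-C)/\tau$ converges to the harmonic extension of $g$. In other words,
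\begin{equation}\label{principle}
\text{\emph{the derivative of the trace is the trace, from that side, of }}\p_\tau f_\tau|_{\tau=0}.
\end{equation}
On the unbounded side we apply this to $U-\mu(\R^n)N$, which tends to zero at infinity. At a centered sphere with $\mu(\R^n)=0$, the subtracted term changes the derivative only by a constant.

Let $P_k$ be the projection onto the spherical harmonics of degree $k$. For $k\ge1$, the kernel $N(r\theta-r'\theta')$ acts on these harmonics as multiplication by
\[
-\frac1{2k+n-2}\,\frac{\min(r,r')^k}{\max(r,r')^{k+n-2}} .
\]
To first order in $\tau$, the area element of $\p(RB_{\tau\phi})$ is $R^{n-1}(1+\tau\phi)^{n-1}d\theta$. Hence the degree $k$ part of the $\tau$-derivative at $0$ of $N*(c\,\sigma_{\p(RB_{\tau\phi})}\pm\chi_{RB_{\tau\phi}})$, at the point $r\theta$, is
\begin{equation}\label{variation}
-\frac{R^2\,P_k\phi(\theta)}{2k+n-2}\times
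\begin{cases}
(r/R)^k\,\big(\pm1-(k-1)c/R\big),& r<R,\\[2pt]
(R/r)^{k+n-2}\,\big(\pm1+(k+n-1)c/R\big),& r>R.
\end{cases}
\end{equation}
The term $\pm1$ is the contribution of the solid part.

\begin{lemma}\label{T}
Let $T:X\to X/\R$ act as multiplication by $(k-1)/(2k+n-2)$ in degree $k\ge1$, and by $0$ on constants. Then
\[
D[\sS](0)=T,\qquad D\big[\tfrac1n\sS-\sV\big](0)=-\tfrac1nT .
\]
Moreover, $T$ is an automorphism of $X^\perp:=\{\phi\in X:P_0\phi=P_1\phi=0\}$.
\end{lemma}

\begin{proof}
For $\phi=0$, the first potential is constant inside the unit sphere and the second vanishes outside it. So the formulas follow from \eqref{principle} and \eqref{variation}. On functions of mean zero, $T=\frac12I-\frac n2K$, where $K$ has multipliers $1/(2k+n-2)$. Up to sign, $K$ is the single layer operator of the unit sphere, so it is compact on $X$. Since $T$ is injective on $X^\perp$, the Fredholm alternative concludes the proof.
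\end{proof}

\section{Spectrum of the linearization at an annulus}\label{s:spec}

Fix $c_0,c_1>0$ and let $l=1$. For $R>0$ define $\delta_0,\delta_1>0$ by
\[
nc_0=R\big(e^{\delta_0}-e^{(1-n)\delta_0}\big),\qquad nc_1=R\big(e^{(n-1)\delta_1}-e^{-\delta_1}\big).
\]
Both are smooth functions of $R$ with negative derivative, and they decrease from $\infty$ to $0$. Put $R_0=Re^{\delta_0}$ and $R_1=Re^{-\delta_1}$. The radial function $u_R$ given by
\[
u_R'(r)=\frac{R^nr^{1-n}-r}n,\qquad u_R(R_0)=0,
\]
solves \eqref{P} in $\{R_1<|x|<R_0\}$ with Neumann data $c_0,c_1$. It attains its maximum at $r=R$, where $u_R''=-1$. Since $(\frac12u_R'^2+u_R)'=-(n-1)u_R'^2/r$, we have
\begin{equation}\label{apos}
u_R(R_1)>\tfrac12(c_0^2-c_1^2).
\end{equation}

For $\O_0=R_0B_{\phi_0}$ and $\O_1=R_1B_{\phi_1}$, define
\[
F_R(\phi_0,\phi_1)=\big([U(R_0\Phi_0)],\ [U(R_1\Phi_1)],\ \mu(\R^n)\big)\in(X/\R)^2\times\R .
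\]
This map is smooth in $(\phi_0,\phi_1,R)$. At $\phi_0=\phi_1=0$ we have $F_R=0$, and $U=u_R$ in the annulus. Let $L_R=DF_R(0)$. Put
\[
g_\pm(\delta)=\pm\frac{e^{\pm n\delta}-1}n,\qquad \gamma_0=\frac{c_0}{R_0}=g_-(\delta_0),\qquad \gamma_1=\frac{c_1}{R_1}=g_+(\delta_1),\qquad \lambda=\frac{R_1}{R_0}.
\]
By \eqref{principle} and \eqref{variation}, $L_R$ acts on pairs of harmonics of degree $j=\kappa+1\ge1$ through the matrix
\[
M_j(R)=\frac1{2j+n-2}
\begin{pmatrix}
R_0^2\,(1-(\kappa+n)\gamma_0)&-R_1^2\,\lambda^{\kappa+n-1}(1+(\kappa+n)\gamma_1)\\[2pt]
R_0^2\,\lambda^{\kappa+1}(1+\kappa\gamma_0)&-R_1^2\,(1-\kappa\gamma_1)
\end{pmatrix},
\]
and its third component vanishes on them. On constants only the third component survives. In particular,
\begin{equation}\label{mode0}
L_R(1,0)=\big(0,0,\omega R_0^n((n-1)\gamma_0-1)\big)\ne0,
\end{equation}
because $n\gamma_0<1$. As in Lemma \ref{T}, the first two components of $L_R$ differ from $\frac12(-c_0R_0[\phi_0],c_1R_1[\phi_1])$ by a compact operator. So $L_R$ is Fredholm of index $1$, and the same is true on functions invariant under a subgroup of $O(n)$.

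\begin{prop}\label{spec}
For every $k\ge2$ there is a unique $R=R_k^*$ with $\det M_k(R)=0$. At this value:
\begin{enumerate}
\item[(a)] $\p_R\det M_k\ne0$, and $M_j$ is invertible for all $j\ge2$ with $j\ne k$;
\item[(b)] the lower right entries of $M_1$ and $M_k$ are nonzero, and $\ker M_k$ is spanned by a vector $(1,\beta)$ with $\beta<0$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $\lambda=e^{-\delta_0-\delta_1}$ and
\[
1-(\kappa+n)\gamma_0=e^{-n\delta_0}(1-\kappa g_+(\delta_0)),\qquad 1+(\kappa+n)\gamma_1=e^{n\delta_1}(1+\kappa g_-(\delta_1)).
\]
Hence $\det M_j$ is a positive smooth multiple of
\[
1-f(\kappa,\delta_0)f(\kappa,\delta_1),\qquad\text{where}\quad f(\kappa,\delta)=e^{2\kappa\delta}\,\frac{1-\kappa g_+(\delta)}{1+\kappa g_-(\delta)} .
\]
Note that $g_+>g_->0$ and $g_++g_-=\frac2n\sinh n\delta>2\delta$. If $0\le\kappa g_+<1$, then
\[
\p_\kappa\log f=2\delta-\frac{g_++g_-}{(1-\kappa g_+)(1+\kappa g_-)}\le2\delta-(g_++g_-)<0 .
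\]
Since $f(0,\delta)=1$, we get $0\le f<1$ whenever $0<\kappa g_+\le1$. If $\kappa g_+>1$, then $f<0$ and
\[
\p_\kappa\log|f|=2\delta+\frac{g_+}{\kappa g_+-1}-\frac{g_-}{1+\kappa g_-}>0,\qquad
\p_\delta\log|f|=2\kappa+\frac{\kappa e^{n\delta}}{\kappa g_+-1}-\frac{\kappa e^{-n\delta}}{1+\kappa g_-}>0 .
\]
Indeed, the two fractions are separated by $1/\kappa$ in the first formula, and by $e^{n\delta}/g_+=1/g_-$ in the second.

So for $\kappa>0$ the determinant can vanish only in the region where $\kappa g_+(\delta_0)>1$ and $\kappa g_+(\delta_1)>1$. There the product $f(\kappa,\delta_0)f(\kappa,\delta_1)$ has positive derivative in $\kappa$ and negative derivative in $R$. For fixed $\kappa$ the region is an interval $0<R<\bar R$, on which the product falls from $\infty$ to $0$. This gives a unique and simple zero $R_k^*$. For fixed $R$ the region is a half-line in $\kappa$, so at most one $j\ge2$ is singular. This proves (a). At $R_k^*$ we have $(k-1)\gamma_1>1$, so both entries in the second row of $M_k$ are positive. The lower right entry of $M_1$ is $-R_1^2/n$. This proves (b).
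\end{proof}

\section{The proof of Theorem \ref{cluster}}\label{s:cluster}

Let $\mathcal K$ be the kernel of $D^2W(p^*)|_{\mathcal P_G}$, and let $\mathcal K^\perp$ be its orthogonal complement in $\mathcal P_G$. Choose a space $\mathfrak k$ of skew matrices commuting with $G$ that is mapped isomorphically onto $\mathcal K$ by $\xi\mapsto\xi p^*$.

\emph{Step 1: the equations.} Put $\eta_i=\omega\rho_i^{n-1}/m_i$, so that $c_i=\e/\eta_i$. We look for shapes of the form
\[
\phi_0=\e^n\psi_0,\qquad \phi_i=\eta_i\psi_i\quad(i\ge1).
\]
The unknowns are $\psi_0\in X$ with $P_1\psi_0=0$, the functions $\psi_i\in X^\perp$, the points $p\in p^*+\mathcal K^\perp$, and two multipliers $b\in\R^n$ and $\xi\in\mathfrak k$. We require the vanishing of
\begin{align*}
E_*&=\e^{-n}\mu(\R^n),\\
E_0&=\e^{-n}[U(\Phi_0)]-[b\cdot\nabla N(\Phi_0)],\\
E_i&=(\e r_i)^{-1}[U(\e p_i+r_i\Phi_i)]-m_i^{-1}[\xi p_i^*\cdot\Phi_i],\qquad i\ge1 .
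\end{align*}
The group $G$ acts on the unknowns and on the equations, by rotating and by permuting the holes. We restrict both to their $G$-invariant subspaces.

\emph{Step 2: extension to $(\e,\rho)=0$.} The measure $\e^{-n}\mu_j$ is the image, under $y\mapsto\e p_j+r_jy$, of
\[
\hat\mu_j=\frac{m_j}\omega\,\sigma_{\p B_{\phi_j}}+\rho_j^n\,\chi_{B_{\phi_j}} .
\]
For $|x|<1/2$ write
\begin{equation}\label{outer}
(N*\mu_0)(x)=\frac{1-|x|^2}{2n}+H(x;\phi_0),
\end{equation}
where $H$ is smooth and $H(\cdot\,;0)=0$. Then
\begin{align*}
E_*&=\e^{-n}\big(\tfrac1n|\p B_{\phi_0}|-|B_{\phi_0}|\big)+\sum_j\hat\mu_j(\R^n),\\
E_0&=\e^{-n}\big[(\tfrac1n\sS-\sV)(\e^n\psi_0)\big]+\Big[\sum_j\int N(\Phi_0-\e p_j-r_jy)\,d\hat\mu_j(y)-b\cdot\nabla N(\Phi_0)\Big],\\
E_i&=\eta_i^{-1}[\sS(\eta_i\psi_i)]+\rho_i[\sV(\phi_i)]+\Big[\int_0^1f_i(p_i+s\rho_i\Phi_i)\cdot\Phi_i\,ds-m_i^{-1}\xi p_i^*\cdot\Phi_i\Big],
\end{align*}
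where
\[
f_i(x)=-\frac xn+\e^{-1}\nabla H(\e x;\e^n\psi_0)+\sum_{j\ne i}\int\nabla N(x-p_j-\rho_jy)\,d\hat\mu_j(y).
\]
If $\mathsf F$ is smooth and $\mathsf F(0)=0$, then $\eta^{-1}\mathsf F(\eta\psi)=\int_0^1D\mathsf F(s\eta\psi)\psi\,ds$ is smooth up to $\eta=0$. By Lemma \ref{smooth}(a), all the expressions above therefore extend smoothly to vanishing values of the parameters. The term with $H$ is $O(\e^{n-1})$. At $(\e,\rho)=0$, Lemma \ref{T} gives
\begin{gather*}
E_*=\sum_jm_j-\frac1n\int_{\S^{n-1}}\psi_0,\qquad E_0=-\frac1nT\psi_0-\frac1\omega[b\cdot\theta],\\
E_i=T\psi_i+m_i^{-1}\big[(\nabla_{p_i}W(p)-\xi p_i^*)\cdot\theta\big].
\end{gather*}
This system is solved by $\psi_0=n\omega^{-1}\sum_j m_j$, $\psi_i=0$, $p=p^*$, $b=0$ and $\xi=0$. Its derivative there is an isomorphism. Indeed, $T$ is invertible in degrees at least $2$. The mean of $\psi_0$ accounts for $E_*$, and $b$ accounts for the degree one part of $E_0$. Finally,
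\[
(\dot p,\xi)\mapsto D^2W(p^*)\dot p-\xi p^*
\]
maps $\mathcal K^\perp\times\mathfrak k$ isomorphically onto $\mathcal P_G$. Theorem \ref{IFT} now gives a solution for all small $(\e,\rho)$, depending continuously on them.

\emph{Step 3: the multipliers vanish.} Let all the parameters be positive. Lemma \ref{pot} applies with
\[
v=\e^nb\cdot\nabla N,\qquad b_i=\e m_i^{-1}\xi p_i^* .
\]
Since $\phi_0=O(\e^n)$, the formulas \eqref{Bsphere} hold up to errors controlled by $\e^n$. Taking $Z=b$ in \eqref{killing}, we find
\[
\e^n|b|^2\big(1/n+O(\e^n)\big)\le C\e^{n+1}|\xi||b|,
\]
so that $|b|\le C\e|\xi|$. Next take $Z=\xi x$. Then $|\cB(v,Z)|\le C\e^{2n}|b||\xi|\le C\e^{2n+1}|\xi|^2$. Also $\int x\,d\mu_i=\e^{n+1}(m_ip_i^*+o(1))$. Hence \eqref{killing} yields
\[
\e^{n+2}\Big(\sum_i|\xi p_i^*|^2+o(1)|\xi|^2\Big)\le C\e^{2n+1}|\xi|^2 .
\]
Since $n\ge2$ and $\xi\mapsto\xi p^*$ is injective on $\mathfrak k$, this forces $\xi=0$ for small parameters. Then $b=0$ as well. By Lemma \ref{pot}, $U$ solves \eqref{P} and $\p\O$ is analytic.

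\emph{Step 4: the Dirichlet values.} Since $U$ is constant in each hole, $a_i=U(\e p_i)$. By \eqref{outer}, the contribution of $\mu_0$ to this value is $1/(2n)+O(\e^2)$. That of $\mu_i$ is
\[
\e^n\int N(r_iy)\,d\hat\mu_i(y)=(1+o(1))\,\e^nm_iN(r_i).
\]
Every other $\mu_j$ contributes $O(\e^n|N(\e)|)$. This proves \eqref{ai}. If all masses are positive, each hole contributes a negative amount, and $\e^{n-2}|N(r_i)|\to\infty$. So in that case $a_i<1/(2n)$. \qed

\section{The proof of Theorem \ref{ring}}\label{s:ring}

Fix $k=2l+1$ and let $\vartheta$ be the polar angle measured from $e_1$. The setting depends slightly on the dimension.
\begin{itemize}
\item If $n\ge3$, let $G=O(n-1)$ fix the $x_1$-axis. We regard $G$-invariant functions as functions on the meridian half-plane $\Pi=\{(x_1,\varrho):\varrho>0\}$. Let $Y=C_k^{(n-2)/2}(\cos\vartheta)$ be the zonal harmonic of degree $k$, and put $\mathcal V=\R\,\p_1N$ and $\mathcal Z=\R e_1$.
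\item If $n=2$, let $G$ be trivial, $\Pi=\R^2$ and $Y=\cos k\vartheta$. Let $\mathcal V$ be spanned by $\p_1N$, $\p_2N$ and $v_3=|x|^{-k}\sin k\vartheta$, and let $\mathcal Z$ be the space of all Killing fields.
\end{itemize}
In both cases $Y$ has at least $l$ nondegenerate local maxima in $0<\vartheta<\pi$. For $n\ge3$ this holds because the derivative of the Gegenbauer polynomial has $2l$ simple zeros in $(-1,1)$.

Let $X_G$ denote the $G$-invariant functions in $X$. With $\beta$ as in Proposition \ref{spec}, put $z=(Y,\beta Y)$ and
\[
\mathcal X=\{(\psi_0,\psi_1)\in X_G^2:\ P_1\psi_0=P_k\psi_0=0,\ P_0\psi_1=0\}.
\]
For $s\in\R$ and $\zeta=(\psi,R,v)\in\mathcal X\times(0,\infty)\times\mathcal V$, set $(\phi_0,\phi_1)=sz+\psi$ and
\[
\cG_s(\zeta)=F_R(\phi_0,\phi_1)-\big([v(R_0\Phi_0)],0,0\big)\in(X_G/\R)^2\times\R .
\]
Let $w_\zeta=N*(\mu_0+\mu_1)$ be the corresponding potential. We first construct the solution with one hole.

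\begin{prop}\label{branch}
For small $s>0$ there is $\zeta_s=(\psi(s),R(s),0)$, with $\psi(s)=O(s^2)$ and $R(s)=R_k^*+O(s)$, such that:
\begin{enumerate}
\item[(a)] $\cG_s(\zeta_s)=0$ and $D\cG_s(\zeta_s)$ is an isomorphism;
\item[(b)] for the corresponding $\G_0$, the pairing $\cB$ is nondegenerate on $\mathcal V\times\mathcal Z$;
\item[(c)] $w_{\zeta_s}$ has at least $l$ nondegenerate local maxima in $\Pi$, at distance $O(s)$ from $\{|x|=R_k^*\}$.
\end{enumerate}
\end{prop}

\begin{proof}
We rescale as in the proof of the Crandall--Rabinowitz theorem \cite{CR}. The map $s^{-1}\cG_s(s\hat\psi,R,s\hat v)$ extends smoothly to $s=0$, where it vanishes at $(\hat\psi,R,\hat v)=(0,R_k^*,0)$. Its derivative at that point is
\[
(\hat\psi,\dot R,\hat v)\mapsto L_R\hat\psi+\dot R\,(\p_RL_R)z-\big([\hat v(R_0\,\cdot)],0,0\big),\qquad R=R_k^* .
\]
This operator has index $0$, since $L_R$ has index $1$ and $\mathcal X$ has codimension $2+\dim\mathcal V$. We check injectivity degree by degree.
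\begin{itemize}
\item In degree $0$ it follows from \eqref{mode0}. In degrees $j\ge2$, $j\ne k$, it follows from Proposition \ref{spec}(a).
\item In degree $1$, and on $\sin k\vartheta$ when $n=2$, the unknowns are the coefficients of $\hat\psi_1$ and $\hat v$. The matrix is triangular, with nonzero diagonal by Proposition \ref{spec}(b).
\item On $Y$, the unknowns are $\dot R$ and the coefficient of $\hat\psi_1$. Since $M_k\binom1\beta=0$, the determinant is $\det\big(\p_RM_k\binom1\beta,\,M_k\binom01\big)=\p_R\det M_k\ne0$.
\end{itemize}
The implicit function theorem gives a smooth curve of zeros with $\hat\psi=O(s)$, along which the derivative is invertible. Undoing the scaling, we obtain a point $\zeta_s=(\psi(s),R(s),v(s))$ that satisfies (a).

For $n\ge3$, (b) follows from \eqref{Bsphere}. Let $n=2$. Then $\G_0$ is a curve $r=R_0(1+s\cos k\vartheta+O(s^2))$. For $Z=\p_\vartheta$ we have $Z\cdot\nu\,d\sigma_0=rr'\,d\vartheta$ and $d\sigma_0=(r+O(s^2))\,d\vartheta$. Therefore
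\[
\cB(v_3,\p_\vartheta)=-\pi kR_0^{1-k}\big(R_0+(k-1)c_0\big)s+O(s^2).
\]
On the circle $s=0$ we have $\cB(v_3,e_j)=0$ by orthogonality, and \eqref{Bsphere} holds. So the determinant of the $3\times3$ matrix of $\cB$ is $\frac14\cB(v_3,\p_\vartheta)+O(s^2)\ne0$. This proves (b). Applying \eqref{killing} with $b_1=0$, we conclude that $v(s)=0$.

Near $|x|=R_k^*$ we have $w_{\zeta_s}=u_{R(s)}(r)+s\,h(r)Y(\vartheta)+O(s^2)$ in $C^3$. By \eqref{variation}, and because $\beta<0$,
\[
(2k+n-2)\,h(r)=R_0^2\Big(\frac r{R_0}\Big)^k\big(1+(k-1)\gamma_0\big)-\beta R_1^2\Big(\frac{R_1}r\Big)^{k+n-2}\big(1+(k+n-1)\gamma_1\big)>0 .
\]
Since $u_R''(R)=-1$, on each ray the function $w_{\zeta_s}$ has a nondegenerate maximum at some $r=R(s)+O(s)$. The maximum value is $\mathrm{const}+s\,h(R_k^*)Y(\vartheta)+O(s^2)$ in $C^2$. This gives (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ring}]
Fix a small $s>0$. By Lemma \ref{pot}, $w_{\zeta_s}$ solves \eqref{P} with one hole. A solution in a standard annulus is radial, so it has no isolated critical points in $\Pi$. Hence our domain is not a standard annulus. In view of \eqref{apos}, the theorem is proved for $l=1$.

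Let $l\ge2$. For $\zeta$ near $\zeta_s$, the function $w_\zeta$ has distinct nondegenerate local maxima $q_2(\zeta),\dots,q_l(\zeta)\in\Pi$, depending smoothly on $\zeta$. Their $2\times2$ Hessians $Q_i(\zeta)$ are negative definite. They have trace $-1$, because $\Delta w_\zeta=-1$ and $\nabla w_\zeta(q_i)=0$.

\emph{Step 1: the new holes.} For $i\ge2$, the hole $\O_i$ is generated by $G$ from a small planar domain $\Sigma_i\subset\Pi$. From now on $B_{\phi_i}$ and $\Phi_i$, $i\ge2$, are planar objects, and a subscript $2$ marks the planar versions of $N$, $\sS$, $T$ and $X$. Let $t>0$ be a small parameter.

If $c_i\ne0$, the unknowns are a point $p_i$ near $q_i(\zeta_s)$ and a small $\phi_i\in X_2^\perp$. We put
\[
\Sigma_i=p_i+t^2B_{\phi_i},\qquad E_i=t^{-2}\big[U(p_i+t^2\Phi_i)\big].
\]

If $c_i=0$, the model is an ellipse. Inside the ellipse with semiaxes $\ell_1,\ell_2$, where $\ell_1+\ell_2=1$, the potential of its characteristic function is the classical quadratic $\frac12(\ell_2y_1^2+\ell_1y_2^2)+\mathrm{const}$. So there is an ellipse $B_{\phi_i^*}$ in which
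\[
N_2*\chi_{B_{\phi_i^*}}+\tfrac12Q_i(\zeta_s)y\cdot y
\]
is constant. The unknown is $\phi_i\in X_2$ near $\phi_i^*$, subject to $\int_{\S^1}(1+\phi_i^*)(\phi_i-\phi_i^*)=0$. In this case $\nabla U$ is continuous across $\G_i$, and we put
\[
\Sigma_i=q_i(\zeta)+tB_{\phi_i},\qquad E_i=t^{-1}\big[\Phi_i\cdot\nabla U(q_i(\zeta)+t\Phi_i)\big].
\]

We shall solve $E_2=\dots=E_l=0$ together with
\begin{equation}\label{first}
\big([(U-v)(R_0\Phi_0)],\ [U(R_1\Phi_1)],\ \mu(\R^n)\big)=0,
\end{equation}
where $U$ and $\mu$ now include all the holes.

\emph{Step 2: extension to $t=0$.} Each $\mu_i$ with $i\ge2$ has mass $O(t^2)$. So its contribution to \eqref{first} and to $E_j$, $j\ne i$, is $O(t)$, together with its first derivatives in the unknowns. By Taylor's formula, the contribution of $w_\zeta$ to $E_i$ extends smoothly to $t=0$.

It remains to treat the contribution of $\mu_i$ to $E_i$. The potential of $\mu_i$ is the integral of a kernel $\mathcal N(x,x')$ against $c_i\sigma_{\p\Sigma_i}+\chi_{\Sigma_i}$. For $n=2$ this kernel is $N_2(x-x')$. For $n\ge3$, integration over $\S^{n-2}$ gives
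\[
\mathcal N(x,x')=-\frac1{2\pi}\Big(\frac{\varrho'}\varrho\Big)^{\frac{n-2}2}\mathsf Q_{\frac{n-4}2}\Big(1+\frac{|x-x'|^2}{2\varrho\varrho'}\Big).
\]
Here $\mathsf Q_m(\chi)=2^{-m-1}\int_{-1}^1(1-\tau^2)^m(\chi-\tau)^{-m-1}d\tau$ is the Legendre function of the second kind \cite[Ch.~XV]{WW}. Near $\chi=1$ it equals $-\frac12\mathsf P_m(\chi)\log(\chi-1)$ plus an analytic function, where $\mathsf P_m$ is analytic and $\mathsf P_m(1)=1$. So in all dimensions, near the diagonal,
\[
\mathcal N(x,x')=A(x,x')N_2(x-x')+B(x,x'),\qquad A,B\text{ analytic},\quad A(x,x)=1 .
\]
Rescaling about a point $p$ by a factor $\tau$, we get
\[
\mathcal N(p+\tau y,p+\tau y')=A_\tau(y,y')N_2(y-y')+B_\tau(y,y')+\tfrac1{2\pi}\log\tau+B(p,p),
\]
where
\[
A_\tau=A(p+\tau y,p+\tau y'),\qquad B_\tau=\tfrac{\log\tau}{2\pi}(A_\tau-1)+B(p+\tau y,p+\tau y')-B(p,p).
\]
The two terms independent of $y$ do not contribute to $E_i$. Moreover, $A_\tau-1$ and $B_\tau$ are $O(\tau|\log\tau|)$ in every $\mathcal A_\Lambda$, together with their derivatives in $p$. We use this with $\tau=t^2$ or $\tau=t$. By Lemma \ref{smooth}(b), the whole system and its derivative in the unknowns extend continuously to $t=0$. There it becomes
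\begin{align}
&\cG_s(\zeta)=0,\notag\\
&\big[c_i\sS_2(\phi_i)+\nabla w_\zeta(p_i)\cdot\Phi_i\big]=0 &&\text{if }c_i\ne0,\label{A}\\
&\big[\big(y\cdot\nabla\big(N_2*\chi_{B_{\phi_i}}+\tfrac12Q_i(\zeta)y\cdot y\big)\big)\circ\Phi_i\big]=0 &&\text{if }c_i=0.\label{B}
\end{align}
It is solved by $\zeta=\zeta_s$, with $(\phi_i,p_i)=(0,q_i(\zeta_s))$ in \eqref{A} and $\phi_i=\phi_i^*$ in \eqref{B}.

\emph{Step 3: invertibility.} The derivative of the limit system is block triangular. Its first block is invertible by Proposition \ref{branch}(a). The block of \eqref{A} is
\[
(\dot\phi,\dot p)\mapsto c_iT_2\dot\phi+[Q_i\dot p\cdot\theta],
\]
which is invertible by Lemma \ref{T}.

In \eqref{B}, the function being evaluated is harmonic in $B_{\phi_i}$, since $\operatorname{tr}Q_i=-1$. It vanishes identically when $\phi_i=\phi_i^*$. Write $D=B_{\phi_i^*}$. By \eqref{principle}, the block of \eqref{B} is
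\[
\dot\phi\mapsto[y\cdot\nabla h|_{\p D}],\qquad h=N_2*(V\sigma_{\p D})\ \text{ in }D,\qquad V\,d\sigma=(1+\phi_i^*)\dot\phi\,d\theta .
\]
As $\dot\phi$ varies, $V$ runs over the functions of mean zero in $C^{2,\alpha}(\p D)$. The map $V\mapsto h$ is an isomorphism onto the space $\mathcal H$ of harmonic functions in $C^{3,\alpha}(\overline D)$, taken modulo constants. Its inverse extends $h$ to a bounded harmonic function outside $D$ and takes the jump of the normal derivative.

The field $y$ is transversal to $\p D$, so the corresponding oblique derivative problem has index zero \cite[\S6.7]{GT}. Hence so does the map
\[
\mathcal H\times\R\to C^{2,\alpha}(\p D),\qquad (h,C)\mapsto y\cdot\nabla h-C .
\]
This map is injective. Indeed, if $h$ is not constant, Hopf's lemma gives $y\cdot\nabla h>0$ at its maximum and $y\cdot\nabla h<0$ at its minimum. So the block of \eqref{B} is invertible too.

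\emph{Step 4: conclusion.} By Theorem \ref{IFT}, the system has a solution for every small $t>0$. Then $U$ is constant on $\G_1$ and on each $\G_i$ with $c_i\ne0$. If $c_i=0$, then $U$ is harmonic in $\O_i$, and its derivative along the transversal meridian field $x-q_i(\zeta)$ is constant on $\G_i$. By Hopf's lemma, as above, $U$ is constant in $\O_i$.

Lemma \ref{pot} now gives $\cB(v,Z)=0$ for all $Z\in\mathcal Z$. Property (b) of Proposition \ref{branch} persists for small $t$, so $v=0$. Therefore $U$ solves \eqref{P}, and $\p\O$ is analytic. The set $\O$ is connected and has exactly $l$ holes.

Finally, let $t\to0$ and then $s\to0$. With $R=R_k^*$, we get $a_1\to u_R(R_1)$, and $a_i\to u_R(R)>0$ for $i\ge2$. If $c_1\le c_0$, the first limit is also positive, by \eqref{apos}.
\end{proof}

\section{Proof of Corollary \ref{cheeger}}\label{s:cheeger}

The argument is that of \cite{KS}, which does not depend on the number of holes. We have $\Delta|\nabla u|^2=2|D^2u|^2>0$ in $\O$ and $|\nabla u|=c$ on $\p\O$. So $|\nabla u|<c$ in $\O$. Let $E\subset\O$ have finite perimeter and positive measure, with reduced boundary $\p^*E$ and inner normal $\nu_E$. Then
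\[
|E|=\int_{\p^*E}\nabla u\cdot\nu_E\,d\mathcal H^{n-1}\le c\,P(E),
\]
with equality for $E=\O$. Conversely, equality forces $\mathcal H^{n-1}(\p^*E\cap\O)=0$. Since $\O$ is connected, $E$ then agrees with $\O$ up to a null set. \qed

\section{Appendix}

We record the quoted results in the forms in which they are used.

\begin{theorem}[Reichel \cite{Re}, Sirakov \cite{Si}]\label{Sir}
Let $u\in C^2(\overline\O)$ be a nonnegative solution of \eqref{P}, with $a_i>0$ and $c_i\le0$ for $1\le i\le l$. Then $l=1$, $\O$ is a standard annulus, and $u$ is radial.
\end{theorem}

\begin{theorem}[Kinderlehrer--Nirenberg \cite{KN}]\label{KN}
Let $\G$ be a component of the boundary of a $C^{2,\alpha}$ domain $\O$. Let $u\in C^{2,\alpha}(\overline\O)$ satisfy $-\Delta u=1$. If $u$ and $\p_\nu u$ are constant on $\G$, then $\G$ is real analytic.
\end{theorem}

\begin{theorem}[Lanza de Cristoforis--Rossi \cite{LR}]\label{LR}
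The map
\[
(\phi,f)\mapsto\int_{\S^{n-1}}N\big(\Phi(\cdot)-\Phi(\theta')\big)f(\theta')\,d\theta'
\]
is real analytic from $\{\phi\in X:\phi>-1\}\times C^{1,\alpha}(\S^{n-1})$ to $X$.
\end{theorem}

\begin{theorem}[Implicit function theorem]\label{IFT}
Let $\mathcal U$ be an open subset of a Banach space, and let $\mathcal T$ be a metric space. Let $F$ map $\mathcal U\times\mathcal T$ into a Banach space, with $F$ and $D_xF$ continuous. Suppose that $F(x_0,t_0)=0$ and that $D_xF(x_0,t_0)$ is an isomorphism. Then there is a continuous map $t\mapsto x(t)$, defined near $t_0$, with $x(t_0)=x_0$ and $F(x(t),t)=0$.
\end{theorem}

\end{document}
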